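\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\col}{{\mathcal O}_{\lambda}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\ttt}{{\mathfrak t}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gromov width via a Liouville flow]{The Gromov width of coadjoint
orbits via a Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the coadjoint orbit of a compact connected
semisimple Lie group through a point $\lambda\neq0$ has Gromov width at least
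$$\min\{\,|\langle\lambda,\alpha^\vee\rangle| :\ \alpha^\vee\text{ a coroot},\
\langle\lambda,\alpha^\vee\rangle\neq0\}.$$
For the symplectic group and a regular $\lambda$ on a rational line, this is a
theorem of Halacheva and Pabiniak, who used toric degenerations and string
polytopes. Our proof needs neither assumption on $\lambda$. We let a small
Darboux ball grow along a gradient flow that rescales the symplectic form.
Bernoulli's inequality shows that the flow exists long enough for the ball to
reach any capacity below the stated bound.
\end{abstract}

\maketitle

\section{Introduction}

Darboux's theorem puts a small standard ball inside every symplectic manifold,
and Gromov's non-squeezing theorem shows that volume is not the only
obstruction to enlarging it. Write
$$B^{2N}_a=\{z\in\C^N :\ \pi|z|^2<a\},\qquad
\omega_{std}=\sum dx_j\wedge dy_j,$$
for the ball of {\bf capacity} $a$ and its symplectic form. For a symplectic
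manifold $M$ of dimension $2N$, the least upper bound of the capacities of the
balls $B^{2N}_a$ that embed symplectically in $M$ is called its
{\bf Gromov width}.

We are interested in this number for coadjoint orbits. Let $K$ be a compact
connected semisimple Lie group with Lie algebra $\kk$. Choose a maximal torus,
with Lie algebra $\ttt$, and a positive Weyl chamber in $\ttt^*\subset\kk^*$.
The orbits of $K$ in $\kk^*$ are indexed by the points $\lambda$ of the closed
chamber. The orbit $\col$ carries the {\bf Kostant-Kirillov-Souriau form},
$$(\omega_{KKS})_\xi(X^\#,Y^\#)=\langle\xi,[X,Y]\rangle,\qquad
\xi\in\col,\quad X,Y\in\kk,$$
where $X^\#$ denotes the vector field generated by $X$. We call $\lambda$
{\bf regular} if it lies in the open chamber, and {\bf rational} if a positive
multiple of it is integral. As in \cite{HP}, the circle is $\R/\Z$, so that
$X\in\ttt$ acts on a vector of weight $\nu$ by $2\pi i\langle\nu,X\rangle$.
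Our aim is to give an elementary proof of the following theorem.

\begin{theorem}\label{main}
Let $K$ be a compact connected semisimple Lie group, and let $\lambda\neq0$ be
any point of the closed positive Weyl chamber. Then $(\col,\omega_{KKS})$ has
Gromov width at least
$$m(\lambda):=\min\{\,|\langle\lambda,\alpha^\vee\rangle| :\
\alpha^\vee\text{ a coroot},\ \langle\lambda,\alpha^\vee\rangle\neq0\}.$$
\end{theorem}

For $K=\mathrm{Sp}(n)$ and $\lambda$ regular and rational, this is the main
theorem of Halacheva and Pabiniak \cite[Theorem 1.1]{HP}. The opposite
inequality is due to Zoghi \cite{Zoghi} for regular indecomposable orbits, and
to Caviedes Castro in general.

\begin{theorem}\cite{Caviedes}\label{upper}
If $K$ is compact, connected and simple, and $\lambda\neq0$, then
$(\col,\omega_{KKS})$ has Gromov width at most $m(\lambda)$.
\end{theorem}

We use Theorem \ref{upper} only to draw the next conclusion, which is the
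formula conjectured by Karshon and Tolman.

\begin{corollary}
If $K$ is compact, connected and simple, and $\lambda\neq0$, then the Gromov
width of $(\col,\omega_{KKS})$ equals $m(\lambda)$.
\end{corollary}

Most cases of the lower bound were known. Karshon and Tolman \cite{KT} and Lu
\cite{Lu} treated complex Grassmannians. Pabiniak \cite{Pabiniak} used
Gelfand-Tsetlin systems for the unitary groups and for most orbits of the
orthogonal groups. The proof in \cite{HP} combines a toric degeneration with
crystal bases and Littelmann's description of string polytopes. Fang,
Littelmann and Pabiniak \cite{FLP} then covered all rational orbits by means of
Newton-Okounkov bodies and a theorem of Kaveh \cite{Kaveh}. Alekseev, Hoffman,
Lane and Li \cite{AHLL} covered all regular orbits by means of Poisson-Lie
groups and tropicalization. For the orbits that are neither rational nor
regular, Hoffman and Lane \cite{HL} reduced the problem to an algebraic
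conjecture.

A shorter route for rational $\lambda$ is to estimate the Seshadri constant of
the flag variety and to quote the theorem that Seshadri constants bound the
Gromov width from below (\cite{MP}, \cite{BC}, \cite[Theorem 5.1.22]{Laz}).
The construction of the ball is then contained in the quoted theorem. One
passes to a blow-up, glues a new K\"ahler form that is standard on a ball, and
returns to the original form by Moser's method. The blow-up can be avoided by
gluing plurisubharmonic potentials, as in \cite{WN} and \cite[Section 2]{OAI},
but the gluing and the Moser deformation remain. These methods should apply to
irrational $\lambda$ as well, so our contribution is the proof more than the
generality of the statement.

Our proof never changes the manifold or its symplectic form, and it uses no
torus action. Here is an outline. The orbit is a complex submanifold of a
product of projective spaces. On an affine chart the symplectic form has an
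explicit potential, and a multiple of the gradient of this potential is a
vector field whose time $t$ flow multiplies the form by $e^t$. The flow
therefore turns small Darboux balls into large ones, provided that they do not
escape from the chart first. To bound the speed of escape, we note that the
gradient along a submanifold is no longer than the gradient in the ambient
space, which is easy to estimate. Beyond textbook facts about compact groups
and the Fubini-Study form, we need only Darboux's theorem and the existence of
flows.

Rescaling by the gradient flow of a K\"ahler potential is a classical device,
see Eliashberg and Gromov \cite{EG}. Biran \cite{Biran} used it on complements
of hyperplane sections, and Biolley \cite{Biolley} used it to estimate the
growth of capacities of sublevel sets in Stein manifolds. What we add is the
observation that, started from a Darboux ball at the minimum of the potential,
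this flow already gives the sharp bound.

{\bf Organization.} Section \ref{tools} contains a criterion for embedding
balls and recalls, with proofs, two standard facts about projective spaces and
coadjoint orbits. In Section \ref{proof} we verify the criterion. We end by
showing that the ball of capacity exactly $m(\lambda)$ also embeds.

\section{Tools}\label{tools}

\subsection{Using a Liouville flow to enlarge a ball}

A vector field $Z$ on a symplectic manifold $(U,\omega)$ is a {\bf Liouville
vector field} if $\mathcal L_Z\omega=\omega$. Its flow $F_t$ satisfies
$F_t^*\omega=e^t\omega$ wherever it is defined. By a {\bf Darboux chart} we
mean a symplectic embedding into $U$ of a neighborhood of $0$ in
$(\C^N,\omega_{std})$, where $2N=\dim U$.

The model for the next proposition is the ball $B^{2N}_m$ itself, with
$H=\pi|z|^2$ and $Z$ half of the radial vector field. There $dH(Z)=H$.

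\begin{proposition}\label{flow}
Let $Z$ be a Liouville vector field on $(U^{2N},\omega)$, let $m>0$, and let
$H\colon U\to[0,m)$ be a smooth function such that:
\begin{itemize}
\item[(a)] the set $\{H\leq b\}$ is compact for every $b<m$;
\item[(b)] $dH(Z)\leq H$;
\item[(c)] $H(\psi(z))=\pi|z|^2+o(|z|^2)$ as $z\to0$, for some Darboux chart
$\psi$.
\end{itemize}
Then $B^{2N}_a$ embeds symplectically in $U$ for every $a<m$.
\end{proposition}

\begin{proof}
Fix $0<a<b<m$. By (c), if $T>0$ is large, then for all $z\in B^{2N}_a$ the
point $x=\psi(e^{-T/2}z)$ is defined and $H(x)\leq be^{-T}$. By (b), the
function $e^{-t}H(F_t(x))$ is non-increasing in $t$. Hence $H(F_t(x))\leq b$
for all $t\in[0,T]$ at which the trajectory is defined. By (a) the trajectory
is then confined to a compact set, so it exists up to time $T$. Thus
\begin{equation}\label{embedding}
z\longmapsto F_T\big(\psi(e^{-T/2}z)\big)
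\end{equation}
is defined on all of $B^{2N}_a$. It is a composition of open embeddings, and it
pulls $\omega$ back to $e^{-T}e^{T}\omega_{std}=\omega_{std}$.
\end{proof}

\subsection{The Fubini-Study potential}

On a complex manifold with complex structure $J$ we put
$d^cf=-\frac1{4\pi}\,df\circ J$. The metric of a K\"ahler form $\omega$ is
$g=\omega(\cdot,J\cdot)$, and $\|\cdot\|$ denotes the norm it induces on
vectors and covectors.

Let $V$ be a complex vector space with a Hermitian product $(\cdot,\cdot)$,
linear in the first argument, and let $v\in V$ be a unit vector. The map
$w\mapsto[v+w]$ identifies $v^\perp$ with an affine chart of $\PP(V)$. In this
chart the {\bf Fubini-Study form}, scaled so that lines have area $1$, is
$$\omega_{FS}=dd^cf,\qquad f(w)=\log(1+|w|^2),$$
and its metric satisfies
$$\|\xi\|^2=\frac{(1+|w|^2)|\xi|^2-|(\xi,w)|^2}{\pi(1+|w|^2)^2}
\ \geq\ \frac{|\xi|^2}{\pi(1+|w|^2)^2}.$$
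Since $df(\xi)=2\re(\xi,w)/(1+|w|^2)$, it follows that
\begin{equation}\label{df}
\|df\|^2\leq4\pi|w|^2.
\end{equation}
At the center $w=0$ of the chart we have
\begin{equation}\label{center}
\|\xi\|^2=\tfrac1\pi|\xi|^2,\qquad
\omega_{FS}(\xi,\eta)=\tfrac1\pi\im(\eta,\xi).
\end{equation}

\subsection{Coadjoint orbits in products of projective spaces}

Passing to the universal cover does not change the coadjoint orbits, so we
assume that $K$ is simply connected. The facts about $K$ used below can be
found in \cite[Chapters IV and V]{Knapp}. Write
$$\lambda=\lambda_1\varpi_1+\ldots+\lambda_r\varpi_r,\qquad\lambda_j>0,$$
where the $\varpi_j$ are those fundamental weights that occur in $\lambda$. A
positive coroot is a sum of simple coroots, and the fundamental weights are
dual to the simple coroots. Therefore
\begin{equation}\label{min}
m(\lambda)=\min\{\lambda_1,\ldots,\lambda_r\}.
\end{equation}

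Let $V_j$ be the irreducible unitary representation of highest weight
$\varpi_j$, and let $v_j$ be a highest weight vector of length one. Give
$P=\PP(V_1)\times\ldots\times\PP(V_r)$ the $K$-invariant K\"ahler form
$\omega=\lambda_1\omega_{FS}\oplus\ldots\oplus\lambda_r\omega_{FS}$, and set
$p=([v_1],\ldots,[v_r])$. The following description of $\col$ is well known.

\begin{proposition}\label{orbit}
The orbit $M=K\cdot p$ is a compact complex submanifold of $P$, and
$(M,\omega)$ is symplectomorphic to $(\col,-\omega_{KKS})$.
\end{proposition}

\begin{proof}
Since $K$ is compact, $M$ is a compact submanifold. We have
$\kk_\C=\kk+\mathfrak b$, where the Borel subalgebra $\mathfrak b$ preserves
each line $\C v_j$. So $T_pM$ is the image of all of $\kk_\C$ under the complex
linear map $X\mapsto X^\#_p$, and is a complex subspace. As $K$ acts
holomorphically, the same holds at every point of $M$. Hence $M$ is a complex
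submanifold, and in particular $\omega|_M$ is nondegenerate.

Define a $K$-equivariant map $\mu\colon M\to\kk^*$ by
$$\big\langle\mu([u_1],\ldots,[u_r]),X\big\rangle
=\sum_j\lambda_j\frac{(Xu_j,u_j)}{2\pi i},\qquad|u_j|=1.$$
Root vectors send $v_j$ into $v_j^\perp$, so $\mu(p)=\lambda$ and
$\mu(M)=\col$. Elements $X,Y\in\kk$ act by skew-Hermitian operators. In the
chart $v_j^\perp$, the value of $X^\#$ at $[v_j]$ is $Xv_j-(Xv_j,v_j)v_j$, and
the coefficient $(Xv_j,v_j)$ is purely imaginary. Thus \eqref{center} gives
\begin{align*}
\omega_p(X^\#,Y^\#)&=\sum_j\frac{\lambda_j}{\pi}\im(Yv_j,Xv_j)\\
&=-\sum_j\lambda_j\frac{([X,Y]v_j,v_j)}{2\pi i}
=-\langle\lambda,[X,Y]\rangle.
\end{align*}
By equivariance $\mu^*\omega_{KKS}=-\omega|_M$, so $\mu$ is an immersion. The
stabilizers $K_p\subset K_\lambda$ therefore have the same dimension. The group
$K_\lambda$ is the centralizer of a torus, hence connected. So $K_p=K_\lambda$,
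and $\mu\colon M\to\col$ is a diffeomorphism.
\end{proof}

\section{Proof of the main result}\label{proof}

The group plays no further role, because the bound holds for every compact
complex submanifold of a product of projective spaces. The case $r=1$ of the
next theorem is known, see for instance \cite{Kaveh}.

\begin{theorem}\label{submanifold}
Let $V_1,\ldots,V_r$ be Hermitian vector spaces, let
$\lambda_1,\ldots,\lambda_r$ be positive real numbers, and put
$m=\min_j\lambda_j$. Give $\PP(V_1)\times\ldots\times\PP(V_r)$ the form
$\omega=\lambda_1\omega_{FS}\oplus\ldots\oplus\lambda_r\omega_{FS}$, and let
$M$ be a compact complex submanifold of complex dimension $N>0$. Then
$B^{2N}_a$ embeds symplectically in $(M,\omega)$ for every $a<m$.
\end{theorem}

\begin{proof}
Choose a point $p=([v_1],\ldots,[v_r])\in M$, with $|v_j|=1$. On the affine
chart $W=v_1^\perp\times\ldots\times v_r^\perp$ centered at $p$ we have
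$\omega=dd^c\varphi$, where
$$\varphi=\sum_j\lambda_j\log(1+|w_j|^2).$$
On $U=M\cap W$, with the induced metric $g$, define
$$Z=\frac1{4\pi}\nabla(\varphi|_U),\qquad H=m\big(1-e^{-\varphi/m}\big).$$
If $\eta$ is tangent to $U$ then so is $J\eta$, and
$$\omega(Z,\eta)=-g(Z,J\eta)=-\tfrac1{4\pi}\,d\varphi(J\eta)=d^c\varphi(\eta).$$
Thus $\mathcal L_Z\omega=dd^c\varphi=\omega$ on $U$. The function $H$ takes
values in $[0,m)$, and we check the three conditions of Proposition \ref{flow}.

(a) The sublevel sets of $\varphi$ in $W$ are compact, and $U$ is closed in
$W$.

(b) Restricting a covector to a subspace does not increase its norm. Applying
\eqref{df} to each factor of $W$, whose metric is scaled by $\lambda_j$, we get
$$d\varphi(Z)=\frac1{4\pi}\|d(\varphi|_U)\|^2\leq\frac1{4\pi}\|d\varphi\|^2
\leq\sum_j\lambda_j|w_j|^2.$$
Since $\lambda_j/m\geq1$, Bernoulli's inequality gives
$$e^{\varphi/m}=\prod_j(1+|w_j|^2)^{\lambda_j/m}
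\geq\prod_j\Big(1+\frac{\lambda_j}{m}|w_j|^2\Big)
\geq1+\frac1m\sum_j\lambda_j|w_j|^2.$$
Together these yield
$$dH(Z)=e^{-\varphi/m}\,d\varphi(Z)
\leq e^{-\varphi/m}\,m\big(e^{\varphi/m}-1\big)=H.$$

(c) Near $p$, both $\varphi$ and $H$ equal $\sum_j\lambda_j|w_j|^2+O(|w|^4)$.
By \eqref{center}, the quadratic term is $\pi$ times the squared length of $w$
in the metric at $p$. Take a Darboux chart $\psi$ of $U$ with $\psi(0)=p$.
After composing it with a linear symplectic map of $\C^N$, we may assume that
$d\psi_0\colon\C^N\to T_pU$ is unitary. Then
$H(\psi(z))=\pi|z|^2+O(|z|^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{orbit}, Theorem \ref{submanifold} and \eqref{min} give a
symplectic embedding of $B^{2N}_a$ into $(\col,-\omega_{KKS})$ for every
$a<m(\lambda)$, where $2N=\dim\col$. Complex conjugation preserves the ball and
reverses the sign of $\omega_{std}$, so precomposing with it gives a symplectic
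embedding into $(\col,\omega_{KKS})$.
\end{proof}

\begin{example}
Consider the setting of \cite{HP}, where $K=\mathrm{Sp}(n)\subset U(2n)$ and
$\lambda=l_1\epsilon_1+\ldots+l_n\epsilon_n$ with
$l_1>\ldots>l_n>l_{n+1}=0$. Here $\varpi_j=\epsilon_1+\ldots+\epsilon_j$ and
$\lambda_j=l_j-l_{j+1}$. The representation $V_j$ is generated by
$v_j=e_1\wedge\ldots\wedge e_j\in\bigwedge^j\C^{2n}$, where $e_j$ has weight
$\epsilon_j$. For $A\in\mathrm{Sp}(n)$, the number $(Av_j,v_j)$ is the leading
principal $j\times j$ minor $\Delta_j(A)$. So $U$ consists of the points
$A\cdot p$ for which $\Delta_1(A),\ldots,\Delta_n(A)$ are nonzero, and at such
a point
$$\varphi=-\sum_{j=1}^n\lambda_j\log|\Delta_j(A)|^2,\qquad
H=m\Big(1-\prod_{j=1}^n|\Delta_j(A)|^{2\lambda_j/m}\Big),$$
with $m=\min\{l_1-l_2,\ldots,l_{n-1}-l_n,l_n\}$.
\end{example}

\subsection{Further comments}

Rationality of $\lambda$ is needed in \cite{HP} and \cite{FLP} because the
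orbit is embedded in a single projective space by a line bundle. With one
projective space for each fundamental weight, the $\lambda_j$ are merely
coefficients of the form, and they can be any positive numbers.

The supremum defining the Gromov width is shown to be attained in
\cite[Proposition 1.4]{FLP}, for regular rational orbits of simple groups not
of type $G_2$, $F_4$ or $E_8$. A better choice of Darboux chart removes these
restrictions. We use the following case of Sternberg's linearization theorem
\cite{Sternberg}: if a smooth vector field vanishes at a point, and its
linearization there is a positive multiple of the identity, then the field is
linear in suitable smooth coordinates centered at that point. That such
coordinates give a Darboux chart for a Liouville field is also known, see
\cite{Meinrenken}.

\begin{proposition}
In Theorem \ref{submanifold}, the ball $B^{2N}_m$ itself embeds symplectically
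in $M$. In particular, $B^{2N}_{m(\lambda)}$ embeds symplectically in
$(\col,\omega_{KKS})$.
\end{proposition}

\begin{proof}
By the expansion in part (c) of the proof of Theorem \ref{submanifold},
$\varphi|_U$ has a critical point at $p$ with Hessian $2\pi g$. So $Z$ vanishes
at $p$ and has linearization $\frac12\,\mathrm{id}$. Choose a chart $\psi$,
defined on a ball around $0\in\C^N$ and with $\psi(0)=p$, in which $Z$ is half
of the radial field. A linear change of coordinates preserves the radial field,
so we may assume that $d\psi_0$ is unitary. The equation
$\mathcal L_Z\omega=\omega$ says that the coefficients of $\psi^*\omega$ are
constant along rays. They are continuous at $0$, hence constant, and
$\psi^*\omega=\omega_{std}$. Thus $\psi$ is a Darboux chart satisfying (c).

In this chart $F_t(\psi(z))=\psi(e^{t/2}z)$. For each $a<m$, the embedding
\eqref{embedding} of $B^{2N}_a$ is therefore independent of $T$ once $T$ is
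large. These embeddings agree on their common domains, and together they embed
$B^{2N}_m$. The statement about $\col$ follows as in the proof of Theorem
\ref{main}.
\end{proof}

\end{document}
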